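\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Acc}{{\sf Acc}}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\Poi}{{\sf Poisson}}
\newcommand{\D}{{\sf D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Sharp Thresholds for Local Algorithms on Partially Labeled\\ Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
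We determine the fraction $\delta$ of labels that must be revealed for a local algorithm to recover communities below the Kesten--Stigum bound, in an assortative stochastic block model with $k\to\infty$ blocks. Let $d$ be the average degree, $\theta$ the bias parameter, $\lambda=d\theta^2<1$ and $K=\log k/\log(1/\theta)$. When $d=k^{o(1)}$, and in particular for fixed $d,\theta$ with $d\theta>1$, the critical fraction is $(1+o(1))\,j_0J_1(j_0)\,(d\theta)^{-K}/K^2$. Here $j_0$ is the first zero of the Bessel function $J_0$, and $j_0J_1(j_0)\approx1.248$. When $K$ stays bounded, the critical fraction is $(\kappa_c+o(1))/k$, and we identify $\kappa_c$ for all but countably many values of $K$. If the intra and inter block connectivities are comparable, then $\kappa_c=1-(1+\log\lambda)/\lambda$. Below these thresholds the accuracy of every local algorithm tends to zero. Above them it is bounded away from zero, and it tends to one when $d\theta\to\infty$. This resolves the window $1/4\le\SNR\le1$ left open by Cai, Liang and Rakhlin.
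\end{abstract}

\section{Introduction}

The stochastic block model (SBM) is the basic random graph model with planted communities. In many applications a few of the community labels are known in advance. A local algorithm, which labels each node by inspecting its neighborhood, can spread this knowledge through the graph. \citet{CLR} studied such algorithms on the {\bf partially labeled stochastic block model} (p-SBM), in which each label is revealed with probability $\delta$. For two blocks they located the transition at $\SNR=1$. For a growing number $k$ of blocks they placed it between $\SNR=1/4$ and $\SNR=1$. We show that for large $k$ the boundary is a curve in the $(\SNR,\delta)$ plane, and we compute this curve.

Three questions guide the paper.

\medskip
\noindent{\bf Phase Boundary}~~ Below the Kesten--Stigum bound, what is the smallest $\delta$ at which a local algorithm works? Is the transition sharp?

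\medskip
\noindent{\bf Inference Guarantee}~~ How accurate are local algorithms just above the boundary?

\medskip
\noindent{\bf Limitation for Local Algorithms}~~ Is there an impossibility result that reaches $\SNR=1$ and has the correct dependence on $k$?

\subsection{Problem Formulation}

In p-SBM$(n,k,p,q,\delta)$, a set of $n$ nodes is split uniformly at random into $k$ groups of equal size, and $\ell(u)\in[k]$ denotes the group of $u$. Pairs of nodes are joined independently, with probability $p$ inside a group and probability $q<p$ across groups. Each label is revealed independently with probability $\delta$. We use the parameters
\[
d=n\Big(q+\frac{p-q}{k}\Big),\qquad \theta=\frac{p-q}{kq+p-q}\in(0,1),\qquad m=d\theta,\qquad \lambda=d\theta^2 .
\]
The signal-to-noise ratio of \citet{CLR} is $\SNR=(1-\delta)\lambda$, and the Kesten--Stigum bound is $\lambda=1$. Put
\begin{equation}\label{eq:par}
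K=\frac{\log k}{\log(1/\theta)},\qquad \gamma=\frac{\log m}{\log(1/\theta)},\qquad\text{so that}\qquad d\theta^{1+\gamma}=1,\qquad k^{\gamma}=m^K=k\lambda^K .
\end{equation}
The number $K$ is the distance over which one revealed label keeps a large likelihood ratio. The range $0<\gamma<1$ corresponds to $d\theta^2<1<d\theta$.

\subsection{Prior Work}

Theorem 4 of \citet{CLR} assumes $p\asymp q$. It bounds the error of linearized message passing by $(k-1)\exp(-(\SNR-1)/(2C+o(1)))$ when $\SNR>1$. For $\SNR<1/4$ it gives a lower bound close to $1/2$ on the error of all local algorithms.

For fixed $k$, weak side information is known to be useless to local methods below the Kesten--Stigum bound. See \citet{JM} for noisy boundary labels, and \citet{GP} for observations at every vertex. \citet{YP} proved optimality of belief propagation for $k=2$, and \citet{GP} proved it for general $k$ at sufficiently large signal. \citet{ZMZ} used the cavity method to predict a discontinuous transition in $\delta$ when there are many blocks.

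For large $k$, \citet{KMS} showed that any fixed $\delta>0$ allows local recovery as soon as $d\theta>1$. As in \citet{Mossel}, their algorithm looks for equal labels in two different branches of the tree, and we use this device too. The closest recent result is that of \citet{Lee}. For fixed $d,\theta$ with $d\theta>1$, it shows that a broad class of noise channels at the boundary of the tree leave the limiting optimal accuracy unchanged. Applied to revealed labels, it gives recovery for $\delta\ge k^{-c}$ with any $c<\gamma/(1+\gamma)$. It gives no converse in this range of $d,\theta$. Without revealed labels, \citet{CMSW} beat the Kesten--Stigum bound when $k\gg\sqrt n$, and proposed a threshold of the same shape as the relation $d\theta^{1+\gamma}=1$.

Two other lines of work supply ideas. For a single hidden community, the recursion $x\mapsto e^{\lambda x}$ and its threshold $\lambda=1/e$ appear in \citet{Montanari} and \citet{HWX}, and the latter paper also obtains an iterated-logarithm depth. Our recursion for $K\le1$ is a variant of theirs. Our message-passing rule for $K\to\infty$ is a capped version of the recursion of \citet{DR}, which also describes parking on trees \citep{ACCH}. The equation $\varphi'=-\varphi*\varphi$ below is the stationary form of the Derrida--Retaux continuum equation, and we claim no novelty for its solution by Bessel functions.

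\subsection{Our Contributions}

\noindent{\bf Phase Boundary}~~ If $K\to\infty$, with $\gamma$ bounded away from $0$ and $\lambda$ bounded away from $1$, the critical fraction is
\[
\delta_c=(1+o(1))\,j_0J_1(j_0)\,\frac{k^{-\gamma}}{K^2}
\]
(Theorem~\ref{thm:sparse}). If $K$ and $\lambda$ converge, then $k\delta_c\to\kappa_c(\lambda,K)$, the blow-up point of an explicit recursion, except possibly at countably many $K$ (Theorem~\ref{thm:dense}). For $K\le1$, which includes the setting $p\asymp q$ of \citet{CLR},
\begin{equation}\label{eq:closed}
\kappa_c=1-\frac{1+\log\lambda}{\lambda}\qquad(0<\lambda\le1).
\end{equation}
The critical $\SNR$ therefore tends to $1$ if $k\delta\to0$, equals $1/e$ if $k\delta\to1$, and tends to $0$ if $k\delta\to\infty$. Together the two theorems give $\delta_c\asymp k^{-\gamma}/(1+K)^2$ for every fixed $\lambda\in(0,1)$ and every sequence of degrees with $d\theta$ bounded away from $1$ from above.

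\medskip
\noindent{\bf Inference Guarantee}~~ For bounded $K$, the error on the local tree drops at the boundary from $1-o(1)$ to at most $\exp\{-(1-o(1))\frac nk(\sqrt p-\sqrt q)^2\}$. This is the exponent in the minimax rate of \citet{ZZ}. For fixed $d,\theta$, the accuracy jumps from $o(1)$ to that of an oracle who sees all distant labels (Corollary~\ref{cor:oracle}).

\medskip
\noindent{\bf Limitation for Local Algorithms}~~ Theorem~\ref{thm:all} is a non-asymptotic impossibility result for every $k\ge2$. It replaces $1/4$ by $1$, does not assume $p\asymp q$, and bounds the accuracy by $1/k$ plus a small term. Its proof rests on a contraction inequality for the Potts channel whose constant does not depend on $k$ (Lemma~\ref{lem:edge}).

\medskip
We do not determine the constant at a discontinuity of $K\mapsto\kappa_c(\lambda,K)$, nor the behavior inside the critical window. The lower bounds concern local algorithms only.

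\subsection{Organization of the Paper}

Section~\ref{sec:prelim} reduces the problem to a broadcasting tree. Section~\ref{sec:sparse} contains the bound for general $k$ and the threshold for $K\to\infty$. Section~\ref{sec:dense} treats bounded $K$. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Broadcasting Trees}

Consider a Galton--Watson tree with $\Poi(d)$ offspring, whose root $o$ has a uniform label in $[k]$. Each child copies the label of its parent with probability $\theta$, and otherwise draws a uniform label. Each label is revealed with probability $\delta$. Let $Y_t$ consist of the tree and the revealed labels up to depth $t$, and let $Y_{-1}$ be trivial.

Write $\Pb_i$ for the law given $\ell(o)=i$, and $\Pb=k^{-1}\sum_i\Pb_i$. Define
\[
L^t_i=k\,\Pb(\ell(o)=i\mid Y_t),\qquad A^t_i=1-\theta+\theta L_i^t,\qquad \Acc_t=\frac1k\,\E\max_iL_i^t .
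\]
The vector $L^t$ is exchangeable, its coordinates average to $1$, and it is a martingale in $t$. The number $\Acc_t$ is the optimal success probability, and belief propagation attains it. It is nondecreasing in $t$, $\delta$ and $d$. By symmetry, $1-\Acc_t$ is also the minimax error. Conditioning on the root being unrevealed divides this error by $1-\delta$.

Given $\ell(o)=i$, the depth-$t$ observations below the children of $o$ form a Poisson process of intensity $dA_i^t\,\Pb$. Let $\Qb$ be the law of the Poisson process of intensity $d\,\Pb$, and put
\[
W_i=\prod_{u}A_i^{t}(u),\qquad Z=\frac1k\sum_iW_i ,
\]
where $u$ runs over the children. Then $W_i$ is the density of the first process with respect to $\Qb$. Hence, with $e_i$ the coordinate vectors, every function $F$ satisfies
\begin{equation}\label{eq:BP}
\E F(L^{t+1})=\frac\delta k\sum_iF(ke_i)+(1-\delta)\,\E_\Qb\big[Z\,F\big((W_i/Z)_{i\in[k]}\big)\big].
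\end{equation}

\subsection{Local Tree-like Graphs \& Local Algorithms}

\begin{definition}
A $t$-local algorithm estimates $\ell(u)$ from the ball of radius $t$ around $u$, the revealed labels in that ball, and independent randomness.
\end{definition}

The following is the standard coupling of \citet{MNS}, with growing parameters.

\begin{lemma}\label{lem:couple}
Suppose $k,d\le n^{o(1)}$ and $(1+d)^t\le n^{1/5}$. The best success probability of a $t$-local algorithm on p-SBM differs from $\Acc_t$ by at most $n^{-1/5+o(1)}$.
\end{lemma}

We therefore state the results for $\Acc_t$. The impossibility results hold at every depth, and the positive results come with explicit depths. For example, if $d$ and $\theta$ are fixed, Theorem~\ref{thm:sparse} applies to p-SBM whenever $k\to\infty$ and $\log k\,\log\log k=o(\log n)$.

\subsection{Other Notation}

We write $N=\log k$, $a=\log(1/\theta)$ and $r=1+\gamma$, so that $K=N/a$. The unit mass at $x$ is $\D_x$, the total mass of a measure $\mu$ is $|\mu|$, and $*$ denotes convolution. The iterated logarithm is $\log^*$. For $m>1$, let $\pi_m$ be the positive root of $\pi=1-e^{-m\pi}$. In Section~\ref{sec:sparse} we assume, for a fixed $\eps>0$,
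\begin{equation}\label{eq:H}
\lambda\le1-\eps,\qquad \gamma\ge\eps .
\end{equation}
This implies $\gamma<1$, $\theta\le1-\eps$, $a\ge\eps$ and $m\ge e^{\eps^2}$. Under \eqref{eq:H}, the positive constants $c,C$ may depend on $\eps$ and may change from line to line.

\section{Subpolynomial Degree: Message Passing across Many Scales}\label{sec:sparse}

\subsection{p-SBM Transition Thresholds}

We begin with a bound that holds for every number of blocks and every degree.

\begin{theorem}[Limitation for Local Algorithms: all $k$]\label{thm:all}
Assume \eqref{eq:H} and $k\ge2$. If $\delta\le c\,k^{-\gamma}/(1+K)^2$, then
\[
\sup_t\Acc_t\le\frac1k+C\sqrt{(1+K)\,\delta}.
\]
The constants $c,C$ depend only on $\eps$.
\end{theorem}

Any pair $(d,\theta)$ with $d\theta^2<1$ satisfies \eqref{eq:H} for some $\eps$, after increasing $d$ if necessary. So the theorem covers the whole region below the Kesten--Stigum bound. Since $d=k^{r/K}$, the next theorem concerns the case $d=k^{o(1)}$.

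\begin{theorem}[Transition Threshold: $K\to\infty$]\label{thm:sparse}
Assume \eqref{eq:H} and $K\to\infty$, and set
\[
\delta_c=j_0J_1(j_0)\,\frac{k^{-\gamma}}{K^2}.
\]
\begin{enumerate}
\item[(a)] If $\limsup\delta/\delta_c<1$, then $\sup_t\Acc_t=O(k^{-\gamma/(1+\gamma)})$.
\item[(b)] If $\liminf\delta/\delta_c>1$, then for some $t=O(K\log\log k)$,
\[
\Acc_t\ge\Pb\{\Poi(m\pi_m)\ge2\}-o(1).
\]
\end{enumerate}
\end{theorem}

The bound in (b) is bounded away from zero, and it tends to $1$ if $m\to\infty$. For fixed $d,\theta$ the exact limit follows from a special case of the main theorem of \citet{Lee}, which we now state. Let $d\theta>1$, $k\to\infty$ and $R_k\to\infty$. Suppose that only the tree up to depth $R_k$ and its labels at depth $R_k$ are observed. Suppose the labels pass independently through a channel whose diagonal entries are bounded away from zero and whose off-diagonal entries tend to zero uniformly. Then the optimal accuracy tends to a constant $E^\star(d,\theta)>0$, which is the same for all such channels, including the noiseless one. We use this result only in the following corollary.

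\begin{corollary}[All or Nothing]\label{cor:oracle}
Fix $d,\theta$ with $d\theta^2<1<d\theta$, and let $k\to\infty$ and $\delta\to0$. Then $\sup_t\Acc_t$ tends to $0$ if $\limsup\delta/\delta_c<1$, and to $E^\star(d,\theta)$ if $\liminf\delta/\delta_c>1$.
\end{corollary}

\subsection{Message Passing}

The algorithm treats each candidate label separately, and we describe it for label $1$. A node passes to its parent either nothing or a score, which is a lower bound on a log-likelihood ratio. Fix a small $\eta>0$ and put $a'=a+N^{-3}$.

\begin{enumerate}
\item A revealed node has score $N$ if its label is $1$, and no score otherwise.
\item An unrevealed node with exactly one scored child, of score $x$, has score $x-a'$.
\item An unrevealed node with exactly two scored children, of scores $x$ and $x'$, has score $x+x'-2a'$, provided this is at most $(1-\eta)N$.
\item In all other cases there is no score. Scores below $\eta N$ are discarded.
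\end{enumerate}

\begin{definition}
A measure $\alpha$ on $[\eta N,N]$ is \emph{attainable at depth $t$} if some randomized score computed from $Y_t$ has law $\alpha$ under $\Pb_1$, has the same law under all $\Pb_j$ with $j\ne1$, and has law at most $e^{-x}\alpha(\mathrm dx)$ under $\Pb$. These laws are sub-probability measures, because the score may be absent.
\end{definition}

Discarding scores at random shows that any measure below an attainable one is attainable.

\begin{lemma}\label{lem:score}
Let $k$ be large, let $\alpha$ be attainable at depth $t$, and suppose $d|\alpha|\le N^{-4}$. Let $\tau$ shift measures down by $a'$. Then the restriction to $[\eta N,N]$ of
\[
\delta\,\D_N+(1-\delta)e^{-d|\alpha|}\Big[m\,\tau\alpha+\frac{m^2}{2}\,(\tau\alpha*\tau\alpha)\big|_{(-\infty,(1-\eta)N]}\Big]
\]
is attainable at depth $t+1$.
\end{lemma}

After weighting by $e^{\gamma x}$ and rescaling, this recursion leads to the following operator on nonnegative functions on $[0,1]$:
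\[
(T_B\varphi)(\xi)=B+\int_\xi^1(\varphi*\varphi)(z)\dd z,\qquad\text{where}\quad \delta=\frac{2B\,k^{-\gamma}}{K^2}.
\]

\begin{lemma}\label{lem:bessel}
Let $B_c=j_0J_1(j_0)/2$. The operator $T_{B_c}$ has a positive continuous fixed point $\bar\varphi$. If $B>B_c$, the iterates $\varphi_n=T_B^n0$ satisfy $\int_{0.8}^1\varphi_n*\varphi_n\to\infty$.
\end{lemma}

\subsection{Lower Bound for Local Algorithms}

Like \citet{CLR}, we compare two root labels. We use one-sided convex functionals in place of the $\chi^2$ distance. For $g:[0,\infty)\to\mathbb R$ with $g(0)=0$, and $x\in[0,\infty)^k$, put
\[
\langle g\rangle(x)=\bar x\;g\Big(\frac{(x_1-x_2)_+}{\bar x}\Big),\qquad \bar x=x_2+\frac{x_1-x_2}{k},
\]
with value $0$ if $\bar x=0$. This function of $x$ is homogeneous of degree one. It is convex if $g$ is convex and nondecreasing.

\begin{lemma}[Contraction across an Edge]\label{lem:edge}
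Let $L$ be an exchangeable nonnegative vector with $\sum_iL_i=k$, and let $A_i=1-\theta+\theta L_i$. For every convex nondecreasing $g$ with $g(0)=0$,
\[
\E\langle g\rangle(A)\le\E\langle g(\theta\,\cdot)\rangle(L).
\]
\end{lemma}

At a vertex, the likelihood ratios between two labels multiply exactly. The lemma therefore reduces belief propagation on $k$ labels to a one-dimensional inequality. We will show that this inequality leads to the same operator $T_B$.

\section{Polynomially Large Degree}\label{sec:dense}

\subsection{p-SBM Transition Thresholds}

For a finite measure $M$ on $[0,1]$, let $\tau_KM$ be its image under $x\mapsto(x-1/K)_+$, with $1/0=\infty$. Define
\begin{equation}\label{eq:Gamma}
\Gamma_{\kappa,K}M=\kappa\,\D_1+\sum_{j\ge1}\frac{\lambda^j}{j!}\,(\tau_KM)^{*j}\big|_{[0,1]},\qquad
\kappa_c(\lambda,K)=\sup\Big\{\kappa\ge0:\ \sup_t|\Gamma_{\kappa,K}^t0|<\infty\Big\}.
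\end{equation}
If $K\le1$, then $\tau_KM=|M|\D_0$, and the total mass follows the map $x\mapsto\kappa+e^{\lambda x}-1$. This map has a nonnegative fixed point exactly when $\kappa\le\max_{x\ge0}(x+1-e^{\lambda x})$, which gives \eqref{eq:closed}. If $\lambda\ge1$, then $\kappa_c=0$, because $|\Gamma_{\kappa,K} M|\ge\kappa+\lambda|M|$.

For $\lambda<1$, we show in Section~\ref{sec:proofs} that $\kappa_c(\lambda,K)$ is positive, finite and nondecreasing in $K$. Its one-sided limits $\kappa_c(\lambda,K\pm)$ thus agree outside a countable set. We read $0-$ as $0$. Finally, put
\[
I=\Big(\sqrt{m+d(1-\theta)/k}-\sqrt{d(1-\theta)/k}\Big)^2=\frac nk\big(\sqrt p-\sqrt q\big)^2 .
\]

\begin{theorem}[Transition Threshold: bounded $K$]\label{thm:dense}
Let $k\to\infty$, $\lambda\to\lambda_0\in(0,\infty)$ and $K\to K_0\in[0,\infty)$.
\begin{enumerate}
\item[(a)] If $\limsup k\delta<\kappa_c(\lambda_0,K_0-)$, then $\sup_t\Acc_t=O(k^{-1/2})$.
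\item[(b)] If $\liminf k\delta>\kappa_c(\lambda_0,K_0+)$, then for some $t=\log^*k+O(1)$,
\[
1-\Acc_t\le e^{-(1-o(1))I},\qquad\text{and } I\ge k^{c}\text{ for some }c>0.
\]
\item[(c)] If $\lambda_0>1$, the conclusion of (b) holds for every $\delta>0$, with $O(\log(1/\delta))$ additional levels.
\end{enumerate}
If $K_0\le1$ and $\lambda_0\le1$, both thresholds can be replaced by $1-(1+\log\lambda_0)/\lambda_0$.
\end{theorem}

\begin{remark}
Since $p/q=1+k\theta/(1-\theta)$, the case $K_0\le1$ is the case $p/q=k^{o(1)}$. By part (b), the error tends to zero at any fixed positive $\SNR$ once $k\delta$ is a large constant. The lower bound in Theorem 4 of \citet{CLR} therefore cannot hold under the assumptions $\SNR<1/4$ and $\delta=o(1)$ alone. It needs the smallness condition on $\delta$ that appears in its tree version, their Theorem 6.
\end{remark}

\subsection{Belief Propagation \& Concentration of Messages}

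Let $\cM_t$ be the measure on $[0,1]$ given by
\[
\cM_t(S)=\E\Big[(L_1^t-1)^2\,;\ \frac{\log(1+|L_1^t-1|)}{N}\in S\Big].
\]
It records how the $\chi^2$ information $\chi_t=|\cM_t|$ is distributed over the sizes of the messages. Let $\Gamma^\circ$ be defined as in \eqref{eq:Gamma}, but with the series restricted to $[0,1)$. In the next two lemmas we assume the limits in the first sentence of Theorem~\ref{thm:dense}, and the operators are taken with parameter $\lambda_0$.

\begin{lemma}[One Step of Belief Propagation]\label{lem:step}
Suppose $k\delta\to\kappa<\infty$, and $\cM_{t}\to M$ weakly for some sequence $t=t_k$. Then $\chi_{t+1}$ is bounded, and every subsequential weak limit $M'$ of $\cM_{t+1}$ satisfies
\[
\Gamma^\circ_{\kappa,K_0}M\le M'\le\Gamma_{\kappa,K_0}M .
\]
\end{lemma}

\begin{lemma}[Boosting]\label{lem:boost}
There is a constant $C_0=C_0(\lambda_0)$ with the following property. If
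\[
\E\big[(L_1^t-1)^2\,;\ \theta|L_1^t-1|\le1\big]\ge C_0,
\]
then $1-\Acc_{t'}\le e^{-(1-o(1))I}$ for some $t'=t+\log^*k+O(1)$. Moreover $I\ge k^c$ for some $c>0$.
\end{lemma}

\section{Technical Proofs}\label{sec:proofs}

We first prove the four preparatory lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Explore the ball together with its labels, and stop if more than $n_0=n^{2/5}$ nodes are found. The tree has expected size at most $(1+d)^t$, so it exceeds $n_0$ with probability at most $n^{-1/5}$.

Suppose $n_j$ nodes of group $j$ have been found. The number of new neighbors of the current node in that group is binomial. It is within $(n_j+1)p$, in total variation, of the corresponding Poisson variable on the tree. An additional edge between discovered nodes has probability at most $n_0^2p$. Since $p\le kd/n$, these errors sum to $O(n_0(n_0+k)p)=n^{-1/5+o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
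Let $\beta\le e^{-x}\alpha$ be the law of the given score under $\Pb$. Since $\beta\le\alpha$, its law under $\Pb_2$ is at most $\beta$. The scores of the children thus form a Poisson process whose intensity lies between $m\alpha$ and $d\alpha$ under $\Pb_1$, and is at most $d\beta\le e^{-(x-a)}m\alpha$ under $\Pb_2$. Under $\Pb$ their mean measure is $d\beta$.

Apply the four rules. The law of the new score under $\Pb_1$ dominates the measure in the lemma. It remains to bound the ratio of probabilities under $\Pb$ and $\Pb_1$ in each case.

For rule 1 the ratio is $1/k=e^{-N}$. For rule 2 it is at most $e^{-(x-a)+d|\alpha|}\le e^{-(x-a')}$. For rule 3, put $z=x+x'-2a'\le(1-\eta)N$ and use $\Pb\le\Pb_1/k+\Pb_2$ on these events. The ratio is at most
\[
\frac1k+e^{-(x+x'-2a)+d|\alpha|}\le e^{-z}\big(k^{-\eta}+e^{-N^{-3}}\big)\le e^{-z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bessel}]
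Let $B>0$. A nonnegative integrable fixed point of $T_B$ is continuous and positive. It solves
\[
\varphi(\xi)=b^2-\int_0^\xi\varphi*\varphi,\qquad b^2=\varphi(0).
\]
By Gronwall's inequality this equation has at most one continuous solution. The function $\varphi_b(\xi)=bJ_1(2b\xi)/\xi$ is a solution, because its Laplace transform $F(s)=(\sqrt{s^2+4b^2}-s)/2$ satisfies $sF-b^2=-F^2$.

Thus $T_B$ has such a fixed point exactly when $B=\varphi_b(1)=zJ_1(z)/2$ for some $z=2b$ below the first positive zero of $J_1$. Since $(zJ_1)'=zJ_0$, the largest such value is $B_c$, attained at $z=j_0$.

Now let $B>B_c$. The iterates increase in $n$. Hence $\int_0^1\varphi_n\to\infty$, for otherwise their limit would be an integrable fixed point. For $n\ge1$, the function $\varphi_n$ is nonincreasing and at least $B$. Therefore
\[
\int_{0.8}^1\varphi_n*\varphi_n\ge0.2B\int_0^{0.8}\varphi_n\ge0.16B\int_0^1\varphi_n\to\infty.\qedhere
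\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
By linearity it suffices to take $g(y)=(y-c)_+$ with $c\ge0$. Then $\langle g\rangle(x)=(x_1-x_2-c\bar x)_+$. For $j\ne1$ put $\bar L_j=L_j+(L_1-L_j)/k$. These $k-1$ numbers have average $1$ and are ordered like the $L_j$. The corresponding quantity for $A$ is $\theta\bar L_j+1-\theta$.

Let $S$ be the set of $j\neq1$ with $\theta(L_1-L_j)>c(\theta\bar L_j+1-\theta)$. It consists of the indices $j\ne1$ for which $L_j$ is below some threshold. Hence $\sum_{j\in S}\bar L_j\le|S|$, and so
\[
\sum_{j\ne1}\big(\theta(L_1-L_j)-c(\theta\bar L_j+1-\theta)\big)_+\le\sum_{j\in S}\big(\theta(L_1-L_j)-c\bar L_j\big)\le\sum_{j\ne1}\big(\theta(L_1-L_j)-c\bar L_j\big)_+ .
\]
Take expectations and use exchangeability.
\end{proof}

\subsection{A One-Dimensional Inequality}

Assume \eqref{eq:H}. Let $\Lambda_t$ be $d$ times the law of $R=A_1^t/A_2^t$ under the probability measure $A_2^t\,\Pb$. It is supported where $\max(R,1/R)\le1+k\theta/(1-\theta)$. Exchanging labels $1$ and $2$ gives
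\begin{equation}\label{eq:sym}
\int f(R)\dd\Lambda_t=\int Rf(1/R)\dd\Lambda_t,\qquad\text{and in particular}\quad\int(R-1)\dd\Lambda_t=0 .
\end{equation}
For $0\le s\le1$, let $\Pi_s$ be the product of the points of a Poisson process of intensity $s\Lambda_t$. Then $\Pi_1$ has the law of $W_1/W_2$ given $\ell(o)=2$. It has the same symmetry: $\E f(\Pi_1)=\E[\Pi_1f(1/\Pi_1)]$.

Put $H_t(w)=\int(R-w)_+\dd\Lambda_t$ for $w\ge1$, and $H_t(w)=\int(w-R)_+\dd\Lambda_t$ for $w<1$. Define
\[
\omega_t(\mathrm dx)=r\gamma\,e^{\gamma x}H_t(e^x)\dd x,\qquad\Phi_t=|\omega_t| .
\]
The measure $\omega_t$ has three elementary properties.
\begin{itemize}
\item It increases with $t$. Indeed $A^t$ is a martingale, and $H_t(w)$ is the expectation of a convex function of it.
\item It is supported in $|x|\le N+C$.
\item For $x>0$, its density at $-x$ is $e^{-(1+2\gamma)x}$ times its density at $x$, by \eqref{eq:sym}. In particular $\omega_t([0,\infty))\ge\Phi_t/2$.
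\end{itemize}

Say that a function $F$ with locally Lipschitz derivative has \emph{symbol} $G$ if $F''(w)=r\gamma w^{r-2}G(\log w)$. Taylor's formula and \eqref{eq:sym} give
\begin{equation}\label{eq:gen}
\cL F(w):=\int\big(F(wR)-F(w)\big)\dd\Lambda_t=w^r\int G(\log w+x)\,\omega_t(\mathrm dx).
\end{equation}
Also $\frac{\mathrm d}{\mathrm ds}\E F(\Pi_s)=\E\,\cL F(\Pi_s)$. Taking $F(w)=w^r$ gives $\E\Pi_s^r=e^{s\Phi_t}$, and we have $\E\Pi_s=1$. So the convex function $\psi(w)=w^r-1-r(w-1)$ satisfies
\begin{equation}\label{eq:psi}
\E\psi(\Pi_s)=e^{s\Phi_t}-1 .
\end{equation}

We next express $\langle g\rangle$ in these terms. For $w=e^z\ge1$ put
\[
b_1=1+\frac{w-1}{k},\qquad b_2=1+\frac{1-1/w}{k},\qquad y=\frac{w-1}{b_1},\qquad\text{so that}\quad 1+y=\frac{wb_2}{b_1}.
\]
Let $\hat g(w)=b_1g(y)$ for $w\ge1$, and $\hat g(w)=0$ for $w<1$. Then $\langle g\rangle(x)=x_2\,\hat g(x_1/x_2)$ when $x_2>0$, and $\hat g''(w)=b_1^{-3}g''(y)$ for $w>1$. Suppose that $g(0)=g'(0)=0$ and $g''(y)=r\gamma(1+y)^{r-2}D(y)$. Then $\hat g$ has symbol $b_1^{-1-r}b_2^{r-2}D(y)\mathbf 1\{z\ge0\}$, and
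\begin{equation}\label{eq:E}
\cE_t(g):=d\,\E\langle g\rangle(A^t)=\int\hat g\dd\Lambda_t=\int_{z\ge0}b_1^{-1-r}b_2^{r-2}D(y)\,\omega_t(\mathrm dz).
\end{equation}
On the support of $\omega_t$ we have $b_1\le1/(1-\theta)$. The weight $b_1^{-1-r}b_2^{r-2}$ therefore lies in $[c,1]$ there.

Now we choose the test functions. Let $v:[0,\infty)\to[0,\eps]$ be smooth with bounded derivative. Put $V(\xi)=\int_0^\xi v$, $\|V\|=V(2)$ and
\[
U(y)=1+K\,V\Big(\frac{\log(1+y)}{N}\Big).
\]
Let $g$ be the function with $D=U$, and let $\tilde g(y)=g(y/\theta)/d$. Both are convex and nondecreasing. Since $\lambda=\theta^{1-\gamma}$, the function $\tilde g$ has
\[
D(y)=\Big(\frac{1+y}{\theta+y}\Big)^{1-\gamma}U(y/\theta)\ge1.
\]
Put $\xi=\log(1+y)/N$ and $\Delta=\log\frac{1+y/\theta}{1+y}\in[0,a]$. Then $(1+y)/(\theta+y)=e^{a-\Delta}$, and $(1-\gamma)a=\log(1/\lambda)\ge\eps$. So the difference $\tilde g-g$ has
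\begin{equation}\label{eq:flux}
D(y)\ge U(y/\theta)-U(y)+(1-\gamma)(a-\Delta)\ge\frac\Delta a\min_{[\xi,\xi+1/K]}v+\eps\Big(1-\frac\Delta a\Big)\ge\min_{[\xi,\xi+1/K]}v .
\end{equation}

For $F$ with $F(1)=0$, write $S_t(F)=\E F(\Pi_1)-\int F\dd\Lambda_t$. Apply Lemma~\ref{lem:edge} to $\tilde g$, and then use \eqref{eq:BP}. This gives the main inequality
\begin{equation}\label{eq:main}
\cE_t(\tilde g)\le\cE_{t+1}(\tilde g)\le\E\langle g\rangle(L^{t+1})\le\frac{\delta\,g(k)}{k}+\cE_t(g)+S_t(\hat g).
\end{equation}
Here $g(k)/k\le(1+1/k)^rk^\gamma U(k)$. It remains to estimate $S_t(\hat g)$.

\begin{lemma}\label{lem:vertex}
If $\Phi_t\le1$, then
\begin{equation}\label{eq:S}
S_t(\hat g)\le C\Phi_t^{3/2}+\int_0^1(1-s)\,\E\Big[\Pi_s^r\iint G^\sharp(\log\Pi_s+x+x')\,\omega_t(\mathrm dx)\,\omega_t(\mathrm dx')\Big]\dd s .
\end{equation}
The function $G^\sharp$ vanishes for $z<0$, and for $z>0$ it satisfies
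\begin{equation}\label{eq:sharp}
G^\sharp(z)=b_1^{-1-r}\Big[U(y)+O\big((1+K\|V\|)\min(1,e^z/k)\big)\Big]+O_v(1).
\end{equation}
In particular, $S_t(\hat g)\le CK\|V\|\Phi_t^2+C_v\Phi_t^{3/2}$. The subscript $v$ indicates dependence on $\sup|v'|$.
\end{lemma}

\begin{proof}
Let $G=b_1^{-1-r}b_2^{r-2}U(y)$ be the symbol of $\hat g$ on $z\ge0$. We need the following bounds on derivatives in $z$.
\begin{itemize}
\item The first two derivatives of $\log b_1$ are $O(\min(1,e^z/k))$.
\item The function $\log b_2$ and its first two derivatives are $O(1/k)$.
\item The first two derivatives of $U(y)$ are $O(1)$ and $O_v(1)$, because $K/N=1/a\le1/\eps$.
\end{itemize}
Also $U(y)\le1+K\|V\|$ since $y\le k$, and $G(0)=1$, $G'(0+)=O(1)$. We can therefore write
\[
G(z)=e^{(1/2-r)z}+c_0\,ze^{-z}+G_2(z)\qquad(z\ge0),
\]
with $c_0=O(1)$ and $G_2(0)=G_2'(0)=0$. Extend all three terms by zero to $z<0$, and let $\hat g=F_0+F_1+F_2$ be the corresponding decomposition, with each $F_i$ vanishing on $(0,1]$.

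The first term is $F_0(w)=2r\gamma(\sqrt w-1)_+^2$. Put $h=\int(\sqrt R-1)^2\dd\Lambda_t$. Then $\E(\sqrt{\Pi_1}-1)^2=2(1-e^{-h/2})\le h$. By symmetry, replacing the square by the square of the positive part halves both sides. Hence $S_t(F_0)\le0$.

The symbol of $F_1$ is bounded and Lipschitz, so \eqref{eq:gen} gives $|\cL F_1(w)-\cL F_1(1)|\le C\Phi_t|w^r-1|$. We have $|w^r-1|\le C(\sqrt{\psi(w)}+\psi(w))$. By \eqref{eq:psi},
\[
S_t(F_1)=\int_0^1\E\big[\cL F_1(\Pi_s)-\cL F_1(1)\big]\dd s\le C\Phi_t^{3/2}.
\]

Finally, $S_t(F_2)=\int_0^1(1-s)\,\E\,\cL^2F_2(\Pi_s)\dd s$. The function $G_2$ has a Lipschitz derivative. By \eqref{eq:gen}, the symbol of $\cL F_2$ is $z\mapsto\int G^\sharp(z+x)\,\omega_t(\mathrm dx)$, where
\[
G^\sharp=G_2+\frac{(r+\gamma)G_2'+G_2''}{r\gamma}.
\]
A second application of \eqref{eq:gen} gives \eqref{eq:S}. The derivative bounds above give \eqref{eq:sharp}.
\end{proof}

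We record two consequences, both valid when $\Phi_t\le1$. First take $v\equiv\eps$. Then \eqref{eq:E}, \eqref{eq:flux} and \eqref{eq:main} give
\begin{equation}\label{eq:crude}
c\,\Phi_t\le\cE_t(\tilde g-g)\le C(1+K)(\delta k^\gamma+\Phi_t^2)+C\Phi_t^{3/2}.
\end{equation}
Next take $v\equiv0$. Then $\cE_t(g)\le\cE_t(\tilde g)$ by \eqref{eq:flux}. Since $\omega_{t+1}\ge\omega_t$, we also have $\cE_{t+1}(\tilde g)-\cE_t(\tilde g)\ge c(\Phi_{t+1}-\Phi_t)$. So \eqref{eq:main} gives
\begin{equation}\label{eq:incr}
\Phi_{t+1}-\Phi_t\le C\big(\delta k^\gamma+\Phi_t^{3/2}\big).
\end{equation}

\subsection{Proofs for Section~\ref{sec:sparse}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:crude} there is $c_1>0$ such that $\Phi_t\le c_1/(1+K)$ implies $\Phi_t\le C(1+K)\delta k^\gamma$. Then \eqref{eq:incr} gives $\Phi_{t+1}\le C'(1+K)\delta k^\gamma$. This is again at most $c_1/(1+K)$ if the constant $c$ of the theorem is small. Since $\Phi_{-1}=0$, induction gives $\Phi_t\le C(1+K)\delta k^\gamma$ for all $t$.

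By Jensen's inequality, $Z^{-\gamma}\le k^{-1}\sum_jW_j^{-\gamma}$. Also $\E_\Qb[W_1^rW_2^{-\gamma}]=e^{\Phi_t}$. So \eqref{eq:BP} yields
\[
\E\psi(L_1^{t+1})\le\Psi:=\delta k^\gamma+e^{\Phi_t}-1 .
\]
We have $\psi(1+y)\ge c\min(y^2,y^r)$ for $y\ge0$. Hence $\max_iL_i-1\le C(\Sigma^{1/2}+\Sigma^{1/r})$, where $\Sigma=\sum_i\psi(L_i)$. Taking expectations,
\begin{equation}\label{eq:acc}
\Acc_{t+1}\le\frac1k+C\Big(\frac\Psi k\Big)^{1/2}+C\Big(\frac{\Psi}{k^{\gamma}}\Big)^{1/r}.
\end{equation}
Insert $\Psi\le C(1+K)\delta k^\gamma$, and use $k^\gamma\le k$, $r\le2$ and $(1+K)\delta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(a)]
By monotonicity we may take $\delta=2Bk^{-\gamma}/K^2$ with $B<B_c$ fixed. By \eqref{eq:acc}, it suffices to prove $\sup_t\Phi_t=O(1/K)$.

\emph{Step 1: a barrier.} Let $\rho_t$ be $K/2$ times the image of $\omega_t|_{[0,\infty)}$ under $x\mapsto x/N$. Let $\cC$ be the weakly compact set of measures $\rho$ with $0\le\rho\le\bar\varphi(\xi)\mathbf 1_{[0,1]}(\xi)\dd\xi$. We measure distances in the bounded Lipschitz metric. There is $\eps'>0$ such that every measure $\rho$ on $[0,1]$ within distance $\eps'$ of $\cC$ satisfies
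\begin{equation}\label{eq:barrier}
B+(\rho*\rho)([\xi,1])\le\bar\varphi(\xi)\qquad\text{for all }\xi\in[0,1].
\end{equation}
If not, we could find violations along sequences $\rho_n\to\rho\in\cC$ and $\xi_n\to\xi$. But then
\[
\limsup(\rho_n*\rho_n)([\xi_n,1])\le(\rho*\rho)([\xi,1])\le\bar\varphi(\xi)-B_c,
\]
which contradicts $B<B_c$.

We claim that, for large $K$, every $\rho_t$ is within $\eps'$ of $\cC$. This gives the required bound on $\Phi_t$. Suppose the claim fails along a subsequence, and let $t$ be the first time at which it fails. Then $\Phi_{t-1}=O(1/K)$. By \eqref{eq:incr}, the positive measure $\rho_t-\rho_{t-1}$ has mass $O(K^{-1/2})$. So along a further subsequence, $\rho_t$ converges weakly to a measure $\rho$ on $[0,1]$ at distance exactly $\eps'$ from $\cC$. We will show that $\rho\in\cC$, which is a contradiction.

\emph{Step 2: $\rho$ has a bounded density.} Fix $v$. By \eqref{eq:main},
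\begin{equation}\label{eq:scaled}
\frac K2\,\cE_t(\tilde g-g)\le\frac K2\,\frac{\delta g(k)}k+\frac K2\,S_t(\hat g).
\end{equation}
On the support of $\omega_t$ we have $\log(1+y)=z+O(1)$. The weight in \eqref{eq:E} is at least $c$, and it tends to $1$ where $z/N$ stays below $1$. By \eqref{eq:flux}, the lower limit of the left side of \eqref{eq:scaled} is therefore at least
\[
\int_{[0,1)}v\dd\rho+c\,v(1)\rho(\{1\}).
\]
The first term on the right side is at most $BV(1)+o(1)$. By Lemma~\ref{lem:vertex}, the second is at most $C\|V\|+o(1)$, where $C$ does not depend on $v$. Thus $\int v\dd\rho\le C\int_0^2v$ for every admissible $v$, and $\rho$ has a bounded density.

\emph{Step 3: the limiting inequality.} By Step 2, $\rho*\rho$ has no atoms. Since $\rho$ has no atom at $0$, the relation between the densities of $\omega_t$ at $x$ and $-x$ shows that $\omega_t((-\infty,0))=o(1/K)$. By \eqref{eq:psi}, uniformly in $s$,
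\[
\E\Pi_s^r\to1,\qquad\E\big[\Pi_s^r\,;\,|\log\Pi_s|>1\big]\le C\,\E\psi(\Pi_s)\to0 .
\]
By \eqref{eq:sharp}, the function $K^{-1}G^\sharp(N\xi+O(1))$ is bounded. It converges to $V(\xi)\mathbf 1\{\xi<1\}$, locally uniformly on $[0,\infty)\setminus\{1\}$. Hence \eqref{eq:S} gives
\[
\limsup\frac K2\,S_t(\hat g)\le\int_0^1V\dd(\rho*\rho).
\]
Passing to the limit in \eqref{eq:scaled} and using Fubini's theorem,
\[
\int v\dd\rho\le BV(1)+\int_0^1V\dd(\rho*\rho)=\int_0^1v(\xi)\big[B+(\rho*\rho)([\xi,1])\big]\dd\xi .
\]
This holds for every admissible $v$. By \eqref{eq:barrier}, $\rho\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}(b)]
We may take $\delta=2Bk^{-\gamma}/K^2$ with $B>B_c$ fixed. Let $\eta\le0.1$ be a constant to be chosen, and put $\vartheta=1-N^{-2}$. Define $\nu_0=0$ and
\[
\nu_{t+1}=\delta k^\gamma\,\D_N+\vartheta\Big[\tau\nu_t+\frac12(\tau\nu_t*\tau\nu_t)\big|_{(-\infty,(1-\eta)N]}\Big]\Big|_{[\eta N,N]} .
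\]
These measures increase with $t$. Recall that $m=e^{\gamma a}$ and $d=k^{o(1)}$. By Lemma~\ref{lem:score}, the measure $e^{-\gamma x}\nu_t(\mathrm dx)$ is attainable at depth $t$, provided that all earlier $\nu_{t'}$ have mass at most $k^{\eta\gamma/2}$.

\emph{Step 1: the mass exceeds $k^{\eta\gamma/2}$.} Let $\rho_t$ now denote $K/2$ times the image of $\nu_t$ under $x\mapsto x/N$. On this scale $\tau$ is a shift by $(1+o(1))/K$. Put
\[
\Sigma_t=B\,\D_1+\vartheta\,(\tau\rho_t*\tau\rho_t)|_{[\eta,1-\eta]}.
\]
Then $\rho_{t+1}=K^{-1}\Sigma_t+\vartheta\,\tau\rho_t$ on $[\eta,1]$. With $T=\lceil K\rceil$, monotonicity in $t$ gives
\begin{equation}\label{eq:round}
\rho_{t+T}\ge\frac1K\sum_{j<T}\vartheta^j\tau^j\Sigma_t\qquad\text{on }[\eta,1],
\end{equation}
and $\vartheta^T\to1$. If $\Sigma_t$ is replaced by measures converging weakly to $\Sigma$, the right side converges weakly to $\Sigma([\xi,1])\dd\xi$. By induction, for each fixed $n$, the measure $\rho_{nT}$ dominates a measure that converges weakly to $\varphi_n^\eta(\xi)\dd\xi$, where $\varphi^\eta_0=0$ and
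\[
\varphi_{n+1}^\eta(\xi)=\mathbf 1\{\xi\ge\eta\}\Big(B+\int_{[\xi,1]\cap[0,1-\eta]}\varphi_n^\eta*\varphi_n^\eta\Big).
\]
As $\eta\downarrow0$, we have $\varphi_n^\eta\uparrow\varphi_n$ on $(0,1]$. Put $\sigma_n=\Sigma_{nT}([0.8,1])$. By Lemma~\ref{lem:bessel}, we can fix $n_1$ and then $\eta$ so that $\sigma_{n_1}\ge2000$ for all large $k$.

A point of $[0.8,1]$ falls in $[0.4,0.45]$ after $(0.05+o(1))K$ of the shifts in \eqref{eq:round}. Hence $(\tau\rho_{(n+1)T})([0.4,0.45])\ge\sigma_n/25$ for every $n$, and so $\sigma_{n+1}\ge\sigma_n^2/1000$. It follows that $\sigma_{n_1+j}\ge2^{2^j}$. Thus $|\nu_t|>k^{\eta\gamma/2}$ for some $t=O(K\log N)$.

\emph{Step 2: a reliable test.} Take the first such $t$, so that $e^{-\gamma x}\nu_t$ is attainable. Some interval $[x,x+1]$ carries at least a fraction $1/(N+1)$ of the mass of $\nu_t$. Let $E$ be the event that the score lies in this interval, and let $\alpha_0=\Pb_1(E)$. Then $\alpha_0\ge e^{-\gamma x}k^{\eta\gamma/3}$, and so
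\[
\Pb(E)\le e^{-x}\alpha_0\le\alpha_0^{1+1/\gamma}k^{-\eta/3}.
\]
For an event $E$, let $E^{(j)}$ be the event that $E$ holds at some descendant at depth $j$. With $f(z)=1-e^{-mz}$,
\[
\Pb_1(E^{(j)})\ge f^{\circ j}(\Pb_1(E)),\qquad\Pb(E^{(j)})\le d^j\,\Pb(E).
\]
Since $1/f(z)\le1+1/(mz)$, we have $1/f^{\circ j}(z)\le1/(m^jz)+m/(m-1)$. Take the least $j\ge0$ with $m^j\alpha_0\ge1$, so that $j\le K+1$. Since $d=m^{1+1/\gamma}$,
\[
\Pb_1(E^{(j)})\ge c,\qquad\Pb(E^{(j)})\le(m^j\alpha_0)^{1+1/\gamma}k^{-\eta/3}\le dk^{-\eta/3}.
\]
In particular $\Pb_2(E^{(j)})\le\Pb(E^{(j)})$.

Let $E_*$ be the event that $E^{(j)}$ holds at $l=\lceil10/\eta\rceil$ or more children. The number of such children is Poisson under each $\Pb_i$. Hence $\Pb_1(E_*)\ge c_1$ for a constant $c_1>0$, and $\Pb_2(E_*)\le(d^2k^{-\eta/3})^l\le k^{-2}$. Thus $\Pb(E_*)\le2/k$.

\emph{Step 3: the estimator.} Let $j'=\lfloor\sqrt K\rfloor$, so that $d^{j'}=k^{o(1)}$. We have $f^{\circ j'}(c_1)\ge\pi_m-o(1)$, because $m$ is bounded away from $1$. Let $E_{**}$ be the event that $E_*^{(j')}$ holds at two or more children. Then
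\[
\Pb_1(E_{**})\ge\Pb\{\Poi(m\pi_m)\ge2\}-o(1),\qquad\Pb_2(E_{**})\le(2d^{j'+1}/k)^2=k^{-2+o(1)}.
\]
Run this test for every label, and output a label that passes it. By a union bound, a wrong label passes with probability $o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
The first case is Theorem~\ref{thm:sparse}(a). In the second, let $R_k\to\infty$ so slowly that $\delta d^{R_k}\to0$. With probability $1-o(1)$, no label is revealed above depth $R_k$. By the Markov property, $\sup_t\Acc_t$ is then at most the accuracy given all labels at depth $R_k$, plus $o(1)$. This tends to $E^\star$.

For the lower bound, apply the symmetric Bayes estimator to the subtree of each node at depth $R_k$. Given the tree and the labels down to that depth, the outputs are independent. By Theorem~\ref{thm:sparse}(b), they form a channel with diagonal entries bounded away from zero and off-diagonal entries at most $1/(k-1)$. The result of \citet{Lee} stated above gives accuracy $E^\star-o(1)$.
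\end{proof}

\subsection{Proofs for Section~\ref{sec:dense}}

In this subsection $\theta\le k^{-c}$ for some $c>0$, since $K$ is bounded. Write $\mu=d\,\Pb$, $\zeta=A_1^t-1$ and $s=\int\zeta^2\dd\mu=\lambda\chi_t$. We have $\int\zeta\dd\mu=0$ and $\zeta\ge-\theta\ge-1/2$. By exchangeability,
\begin{equation}\label{eq:exch}
\E[A^t_j\mid A^t_1]=1-\frac{\zeta}{k-1}\qquad(j\ne1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Here $s\to\lambda_0|M|$. Let $\tilde\Qb=e^{-s}W_1^2\,\Qb$. This is the law of the Poisson process of intensity $(1+\zeta)^2\mu$. For an unrevealed root, \eqref{eq:BP} gives
\begin{equation}\label{eq:tilt}
\E\big[L_1^2F(L_1)\big]=e^s\,\E_{\tilde\Qb}\big[Z^{-1}F(W_1/Z)\big].
\end{equation}
Below, $o_P$ and $O_P$ refer to $\tilde\Qb$. Call a child \emph{large} if $\zeta>1$, and \emph{small} otherwise. The number $n_{\rm l}$ of large children is Poisson with mean at most $4s$, and is independent of the small children.

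\emph{The product $W_1$.} Since $\int\zeta\dd\mu=0$, the sum of $\zeta$ over the small children has mean $O(s)$ and variance at most $4s$. The sum of $\zeta^2$ over them has mean at most $4s$. So the small children contribute $O_P(1)$ to $\log W_1$.

We have $\log(1+\theta|y|)=(\log(1+|y|)-a)_++O(1)$. Hence the image of $\zeta^2\mu$ under $\log(1+|\zeta|)/N$ converges weakly to $\lambda_0\tau_{K_0}M$. For any $\eta>0$, the ratio $(1+\zeta)^2/\zeta^2$ tends to $1$ on $\{\zeta>k^\eta\}$. Therefore $X=N^{-1}\log W_1$ converges in law to the compound Poisson distribution
\begin{equation}\label{eq:CP}
e^{-\lambda_0|M|}\sum_{j\ge0}\frac{\lambda_0^j}{j!}(\tau_{K_0}M)^{*j}.
\end{equation}

\emph{A lower bound on $Z$.} Under $\Qb$ we have $\E Z=1$ and, by \eqref{eq:exch},
\[
\E Z^2=\frac{e^s}k+\Big(1-\frac1k\Big)e^{-s/(k-1)}\le1+\frac{e^s}k,\qquad\E Z^{-4}\le\E W_1^{-4}\le e^{Cs}.
\]
The law of the small children under $\tilde\Qb$ has a density with respect to $\Qb$. The second moment of this density is
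\[
\exp\int\big((1+\zeta)^2\mathbf 1\{\zeta\le1\}-1\big)^2\dd\mu\le e^{9s}.
\]
Let $Z_{\rm s}$ be the value of $Z$ computed from the small children alone. By Cauchy--Schwarz, $Z_{\rm s}=1+o_P(1)$, and $Z_{\rm s}^{-1}$ is bounded in $L^2(\tilde\Qb)$. Every coordinate of $A^t$ is at least $1-\theta$, so $Z\ge(1-\theta)^{n_{\rm l}}Z_{\rm s}$. Hence $Z\ge1-o_P(1)$, and $Z^{-1}$ is bounded in $L^2(\tilde\Qb)$. By \eqref{eq:tilt}, $\chi_{t+1}$ is bounded.

\emph{An upper bound on $Z$.} Condition on the values $\zeta_u$ of all the children. By \eqref{eq:exch}, the nonnegative variable $Z-W_1/k$ has conditional mean at most
\[
\prod_u\Big(1-\frac{\zeta_u}{k-1}\Big)\le\exp\Big(-\frac1{k-1}\sum_{u\text{ small}}\zeta_u\Big)=1+o_P(1).
\]
Together with the lower bound, this shows that $Z=1+o_P(1)$ on $\{X\le1-\eta\}$, for every $\eta>0$. On $\{X\ge1+\eta\}$ we have $Z\ge W_1/k\ge k^\eta$. In all cases $N^{-1}\log Z=(X-1)_++o_P(1)$, so that
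\[
N^{-1}\log(1+|W_1/Z-1|)=\min(X,1)+o_P(1).
\]

\emph{Conclusion.} Consider the image of $L_1^2\,\Pb$ under $N^{-1}\log(1+|L_1-1|)$, for an unrevealed root. By \eqref{eq:tilt} and uniform integrability, any weak limit lies between the restrictions of the series in \eqref{eq:CP} to $[0,1)$ and to $[0,1]$. The image of $(2L_1-1)\Pb$ tends to $\D_0$, because $\E L_1^2$ is bounded. Subtracting it removes the term $j=0$. Finally, a revealed root contributes $\kappa\D_1$ in the limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Put $\beta_t=\E\sqrt{L_1^t}$ and $h_t=\frac d2\,\E\big(\sqrt{A^t_1}-\sqrt{A^t_2}\big)^2$. By \eqref{eq:BP}, $\E\sqrt{L_1^{t+1}L_2^{t+1}}\le e^{-h_t}$. Jensen's inequality applied to $k^{-1}\sum_i\sqrt{L_i}$, and a union bound over the wrong labels, give respectively
\begin{equation}\label{eq:hell}
\beta_{t+1}^2\le\frac1k+e^{-h_t},\qquad1-\Acc_{t+1}\le ke^{-h_t}.
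\end{equation}
The coordinates of $A^t$ average to $1$, so convexity gives $h_t\ge\frac d2\E(\sqrt{A_1^t}-1)^2$. Since $(\sqrt{1+\zeta}-1)^2\ge\zeta^2/6$ for $|\zeta|\le1$, the hypothesis gives $h_t\ge\lambda C_0/12$. Thus $\beta_{t+1}$ is smaller than any prescribed constant if $C_0$ and $k$ are large.

Suppose now that $\beta_t\le1/4$ at some time $t$. The event $E=\{L_1^t>1\}$ satisfies $\Pb_1(E)\ge1-\beta_t$ and $\Pb(E)\le\beta_t$. Jensen's inequality on $E$ gives
\[
h_t\ge\frac d2\cdot\frac{\theta^2(\Pb_1(E)-\Pb(E))^2}{4(\Pb(E)+\theta)}\ge\frac{\lambda}{32(\beta_t+\theta)} .
\]
By \eqref{eq:hell},
\[
\beta_{t+1}^{-1}\ge2^{-1/2}\min\Big\{\sqrt k,\ \exp\big(\lambda\min(\beta_t^{-1},\theta^{-1})/128\big)\Big\}.
\]
Starting from a small enough constant, $\beta_t$ therefore falls to $\sqrt{2/k}$ within $\log^*k+O(1)$ steps. Then $h_t\ge k^{c}$, and $\Acc_{t+1}\to1$ by \eqref{eq:hell}.

Finally, take $t$ with $\Acc_t\to1$. Given $\ell(o)=1$, the expected numbers of children that the symmetric Bayes estimator assigns to labels $1$ and $2$ are
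\[
\mu_1=m\,\Acc_t+\frac{d(1-\theta)}k,\qquad\mu_2=\frac{m(1-\Acc_t)}{k-1}+\frac{d(1-\theta)}k .
\]
Data processing gives $h_t\ge(\sqrt{\mu_1}-\sqrt{\mu_2})^2=(1-o(1))I$. Moreover $I\ge\min(m,\lambda k)/8\ge k^c$. The second inequality in \eqref{eq:hell} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
All operators are taken with parameter $\lambda_0$. Write $M\preceq M'$ if $M([0,x])\le M'([0,x])$ for all $x\ge0$. This order is preserved by $\tau_K$, by convolution, and hence by $\Gamma$ and $\Gamma^\circ$. Also $\tau_{K'}M\preceq\tau_KM$ when $K\le K'$.

It follows that $\kappa_c$ is nondecreasing in $K$, and thus positive for $\lambda_0<1$ by \eqref{eq:closed}. To see that it is finite, put $j=\max(1,\lceil K\rceil)$. If the iterates are bounded, the atom $z$ of their limit at $0$ satisfies $z\ge\exp(\lambda_0z+\lambda_0^j\kappa)-1$. This is impossible for large $\kappa$.

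\emph{Part (a).} We may assume $k\delta=\kappa>0$. Choose $K'<K_0$ (or $K'=0$ if $K_0=0$) and $\kappa'$ such that $\kappa<\kappa'<\kappa_c(\lambda_0,K')$. The iterates of $\Gamma_{\kappa',K'}$ increase to a finite fixed point $\bar M$, and $\bar M(\{0\})>0$. Put $\varrho=\kappa/\kappa'$ and $\eta=\min(1,1/K'-1/K_0)$, with $\eta=1$ if $K_0=0$. Consider the weakly compact set
\[
\cC=\big\{M:\ M([0,x])\le\varrho\,\bar M([0,x+\eta])\text{ for all }x\in[0,1]\big\}.
\]
If $M\in\cC$, then $\tau_{K_0}M\preceq\varrho\,\tau_{K'}\bar M$. In the series \eqref{eq:Gamma}, the term $j=2$ acquires the factor $\varrho^2<\varrho$. Therefore
\begin{equation}\label{eq:slack}
\Gamma_{\kappa,K_0}M\preceq\varrho\,\bar M-c_0\D_0,\qquad c_0=\tfrac12(\varrho-\varrho^2)\big(\lambda_0\bar M(\{0\})\big)^2>0 .
\end{equation}

We claim that, for large $k$, $\cM_t\in\cC$ implies $\cM_{t+1}\in\cC$ for every $t$. Otherwise, take a sequence of counterexamples along which $\cM_t\to M\in\cC$ and $\cM_{t+1}\to M'$. By Lemma~\ref{lem:step} and \eqref{eq:slack}, $M'([0,x])\le\varrho\bar M([0,x])-c_0$ for all $x$. By weak convergence, eventually $\cM_{t+1}([0,x])\le M'([0,x+\eta])+c_0$ for all $x$. Hence $\cM_{t+1}\in\cC$, a contradiction.

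Since $\cM_{-1}=0$, we obtain $\sup_t\chi_t\le|\bar M|$. Finally, $\Acc_t\le1/k+\sqrt{\chi_t/k}$ by Cauchy--Schwarz.

\emph{Part (b).} We may assume $k\delta=\kappa>\kappa_c(\lambda_0,K')$ for some $K'>K_0$. If $\sum_i(x_i-1/K')_+\le1$, then $\sum_i(x_i-1/K_0)_+<1$. It follows that $\Gamma_{\kappa,K'}M\preceq\Gamma^\circ_{\kappa,K_0}M$ for every $M$. Put $M_t=\Gamma_{\kappa,K'}^{t+1}0$. By Lemma~\ref{lem:step} and induction, for each fixed $t$, every subsequential limit of $\cM_t$ is $\succeq M_t$.

Now $|M_t|\to\infty$, and $M_{t+j}(\{0\})\ge\lambda_0^j|M_t|$ for $j=\max(1,\lceil K'\rceil)$. So we can fix $t$ with $M_t(\{0\})>C_0$. The event $\theta|L_1^t-1|\le1$ holds whenever $N^{-1}\log(1+|L_1^t-1|)\le1/K$. Thus the hypothesis of Lemma~\ref{lem:boost} holds for all large $k$, which proves (b).

If $K_0\le1$, then $\Gamma^\circ_{\kappa,K_0}=\Gamma_{\kappa,K_0}$, and the same argument works with $K'=K_0$. Since $\kappa_c(\lambda_0,\cdot)$ is constant on $[0,1]$, this also proves the last assertion of the theorem.

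\emph{Part (c).} By (b), and passing to subsequences, we may assume $k\delta\to0$. Consider the statistic $S=\sum_u\zeta_u$, summed over the children of the root. By \eqref{eq:exch},
\[
\E S=0,\qquad\E_1S=s,\qquad\E S^2=s+\frac{s^2}{k-1}.
\]
Cauchy--Schwarz gives $\chi_{t+1}\ge s/(1+s/(k-1))$. So $\chi_t$ grows geometrically from $\chi_0=\delta(k-1)$, and it exceeds $2C_0$ within $O(\log(1/\delta))$ steps.

At the first such time $t$, the value $\chi_t$ is bounded, by Lemma~\ref{lem:step}. The same lemma shows that, $\max(1,\lceil K_0\rceil)$ steps later, every subsequential limit of the measures $\cM$ has an atom of mass at least $2C_0$ at $0$. Lemma~\ref{lem:boost} then applies as in (b).
\end{proof}

\end{document}
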